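\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\cH}{\mathcal H}
\newcommand{\Hc}{\mathcal H^{\mathfrak c}}
\newcommand{\Hs}{\mathcal H^{\mathfrak s}}
\newcommand{\Pc}{P_{\mathfrak c}}
\newcommand{\Ps}{P_{\mathfrak s}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ad}{\operatorname{ad}}

\title[Exact stochastic parameterizing manifolds]{Exact stochastic parameterizing manifolds:\\ Non-Markovian closure of the 2D Navier--Stokes equations with degenerate noise}
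\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic parameterizing manifolds, random attractors, Navier--Stokes equations, degenerate noise, non-Markovian reduced equations, H\"ormander's condition}

\begin{document}

\begin{abstract}
A stochastic parameterizing manifold (PM) expresses the unresolved modes of a stochastic PDE in terms of the current value of finitely many resolved modes and of the past of the noise. Such parameterizations are in general approximate. Exact ones are supplied by inertial manifolds, under a spectral gap condition.

We prove that exact PMs exist for the Navier--Stokes equations on the two-dimensional torus, for every viscosity and every analytic force, when white noise acts on a finite set of modes satisfying the Hairer--Mattingly condition. Four forced modes suffice. If $d$ is the box-counting dimension of the random attractor, then \emph{any} $m>2d+1$ Fourier modes can be taken as the resolved ones. Almost surely and at all times the attractor is a graph over them, H\"older continuous with every exponent below $1-(2d+1)/m$.

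For larger $m$, this graph extends to a global manifold which is a pullback limit and attracts all solutions at any prescribed exponential rate. The dynamics on the attractor is then that of a closed non-Markovian system of $m$ stochastic differential equations. The main tool is a small-ball estimate for the difference of two solutions, obtained from a quantitative H\"ormander argument that can handle very long brackets.
\end{abstract}

\maketitle
\tableofcontents

\section{General Introduction}

The reduction of a dissipative partial differential equation to finitely many ordinary ones is fully justified when there is an inertial manifold \cite{FST88}. The high modes are then a function of the low ones, and this function closes the equation for the low modes. For stochastic equations (SPDEs) the function depends also on the past of the noise \cite{BF95,DPD96}. These constructions require gaps in the spectrum of the linear part that are large compared with the nonlinearity. The two-dimensional Navier--Stokes equations on the torus are the best known example to which they do not apply; see \cite{FJKT12,Zel14}.

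To go beyond this restriction, Chekroun, Liu and Wang \cite{CLW13a} introduced \emph{stochastic parameterizing manifolds} (PMs). Split a solution into its resolved and unresolved parts, $u=\Pc u+\Ps u$. In \cite[Sect.~8.2]{CLW13a} they pose the problem of finding a random continuous function $h$ that minimizes
\begin{equation}\label{cost}
\frac1T\int_0^T\|\Ps u(t)-h(\Pc u(t),\theta_t\omega)\|^2\,\dd t
\end{equation}
along the solutions on the random attractor. They observe that a stochastic inertial manifold solves it. In the absence of one, they ask only that $h$ do better than the zero function. Their theory concerns linear multiplicative noise and is carried over to additive noise in \cite{CLW13b}. In \cite{CLM24}, the optimal non-Markovian reduced model is described as an average over the unresolved variables, given the resolved ones and the noise path. This leaves a basic question. \emph{Without a spectral gap, and far from any bifurcation, can the error \eqref{cost} be made to vanish with finitely many resolved modes?}

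The purpose of this article is to answer this question affirmatively for the 2D Navier--Stokes equations with the degenerate additive noise of Hairer and Mattingly \cite{HM06}. There is no condition on the viscosity or on the size of the noise, and the nonlinearity is not cut off. The results are as follows.
\begin{itemize}
\item Let $d_0$ be the box-counting dimension of the random attractor. The projection onto any $m>2d_0+1$ Fourier modes is almost surely one-to-one on the attractor at all times, with H\"older inverse (Theorem~\ref{thm:main}).
\item The attractor therefore lies on the graph of a H\"older function $h(\cdot,\omega)$ which depends only on the past of the noise, and the minimum of \eqref{cost} is zero. For larger $m$, $h$ is a pullback limit and its graph attracts every solution at a prescribed exponential rate (Theorem~\ref{thm:PM} and Corollary~\ref{cor:defect}).
\item Although its drift is only H\"older continuous, the reduced system built on $h$ determines the Navier--Stokes dynamics on the attractor uniquely (Theorem~\ref{thm:red}).
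\end{itemize}

Two kinds of exact description were previously available. The first goes back to Foias and Prodi \cite{FP67}: the high modes are a functional of the \emph{whole history} of the low modes. It leads to equations with memory \cite{KS00,EMS01} and to determining forms \cite{FJKT12}, whose state space is infinite-dimensional. The second combines the finite dimension of the attractor \cite{Deb98,LR06} with the theorems of Ma\~n\'e \cite{Man81} and of Hunt and Kaloshin \cite{HK99}. It shows that \emph{almost every} linear map of sufficient rank is one-to-one on the attractor. There are similar results for almost every choice of nodal values \cite{FR01,LR01}. These theorems say nothing about a prescribed projection, such as the one onto the first $m$ eigenmodes, and we know of no earlier result of that kind for the stochastic Navier--Stokes equations at arbitrary viscosity. Theorem~\ref{thm:main} shows that noise on four modes makes every Fourier projection behave like a generic one.

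As in \cite{HK99}, the proof is a union bound over a fine net of the attractor, but here the randomness must come from the equation. What is needed is a small-ball estimate for the projected difference of two solutions at distance about $e^{-\ell}$, with a loss of at most $e^{o(\ell)}$ (Proposition~\ref{prop:sb}). Such a difference may sit at wave numbers of order $\sqrt\ell$, and the brackets we use to reach them have comparable length. The Malliavin calculus for degenerate noise was developed in \cite{MP06,HM06,HM11}, and we use its adjoint formulation. Its Norris-type iteration, however, raises the small parameter to a fixed power at each bracket, which is far too costly here. We replace it by an argument based on analyticity and on the Carbery--Wright inequality \cite{CW01}. Commutators of the linearized advection operators were used for Galerkin systems in \cite{BP24}. They also enter the recent works \cite{LLL26,PR26} on the projective process, where all modes are forced. We need a quantitative bound on these commutators and obtain it from a residue computation.

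The manifold constructed here is not claimed to be Lipschitz, or to be invariant away from the attractor. We therefore do not obtain an inertial manifold. Nor do we claim that the backward-forward systems of \cite{CLW13a} converge to it.

Section~\ref{s:prelim} fixes the setting and Section~\ref{s:main} states the results on manifolds. The small-ball estimate is proved in Section~\ref{s:sb} and applied in Section~\ref{s:proofs}. Section~\ref{s:red} treats the reduced equations. The a priori estimates, which follow standard lines, are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{s:prelim}

\subsection{The stochastic Navier--Stokes equations}
Let $\cH$ be the space of real, mean-zero functions in $L^2(\mathbb T^2)$, where $\mathbb T^2=\RR^2/(2\pi\ZZ)^2$ carries the normalized measure. Its norm is $\|\cdot\|$. Inner products $\langle\cdot,\cdot\rangle$ are extended \emph{bilinearly} to complexified spaces, whereas norms are Hermitian. With $\ZZ^2_*=\ZZ^2\setminus\{0\}$ and $e_k=e^{ik\cdot x}$, we write
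\[
u=\sum_{k\in\ZZ^2_*}\hat u_ke_k,\qquad |u|_\sigma=\sum_k|k|e^{\sigma|k|}|\hat u_k|\quad(\sigma\ge0).
\]
We consider the equation for the vorticity $u$,
\begin{equation}\label{SNS}
\dd u=\bigl(\nu\Delta u+B(u,u)+f\bigr)\dd t+\Sigma\,\dd W_t,
\end{equation}
where $\nu>0$, and $B$ is the symmetric bilinear map with $B(u,u)=-\nabla^\perp\Delta^{-1}u\cdot\nabla u$, $\nabla^\perp=(-\partial_2,\partial_1)$. With $j\wedge k=j_1k_2-j_2k_1$,
\begin{equation}\label{b}
\begin{gathered}
2B(e_j,e_k)=b(j,k)e_{j+k},\qquad b(j,k)=(j\wedge k)\bigl(|k|^{-2}-|j|^{-2}\bigr),\\
|b(j,k)|\le\frac{|j+k|}{\min(|j|,|k|)}\le2|j||k|.
\end{gathered}
\end{equation}

\medskip\noindent{\bf Assumptions on the forcing.}
The force $f\in\cH$ is analytic, that is, $|f|_\sigma<\infty$ for some $\sigma>0$. It may vanish. Let $\cZ=-\cZ\subset\ZZ^2_*$ be a finite set with $q$ elements, and let $\cU\subset\cH$ be the space of functions with Fourier support in $\cZ$. The map $\Sigma\colon\RR^q\to\cU$ is a linear isomorphism, and $W$ is a two-sided standard Wiener process in $\RR^q$. We assume:
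\begin{itemize}
\item[(H)] every $k\in\ZZ^2_*$ can be reached from $\cZ$ by finitely many steps $j\to j+l$ with $l\in\cZ$ and $b(j,l)\ne0$.
\end{itemize}
By \cite[Sect.~4.1]{HM06}, (H) holds when $\cZ$ generates $\ZZ^2$ and contains two vectors of different lengths. An example is $\cZ=\{\pm(1,0),\pm(1,1)\}$.

\medskip\noindent{\bf The resolved modes.}
The space $\Hc\subset\cH$ is spanned by any $m$ linearly independent real eigenfunctions of $\Delta$, for instance the first $m$. It need not contain the forced modes. Its orthogonal complement in $\cH$ is $\Hs$, and $\Pc$, $\Ps$ are the orthogonal projectors of $L^2(\mathbb T^2)$ onto these two spaces.

The letters $C$ and $c$ denote positive constants depending only on $\nu,f,\Sigma,\Hc$ and on exponents already fixed.

\subsection{Random dynamical system and random attractor}
Let $\theta_t$ be the shift on the Wiener space $(\Omega,\cF,\PP)$, and let $\cF_t$ be generated by the increments of $W$ before time $t$. Equation \eqref{SNS} generates a continuous cocycle $S(t,\omega)$ on $\cH$ \cite{CF94}. Statements about $\omega$ are understood to hold on a shift-invariant set of full measure.

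A random variable $G\ge0$ is called \emph{sublinear} if $G(\theta_j\omega)/j\to0$ as $j\to\pm\infty$ in $\ZZ$. Integrable variables are sublinear. A variable $L\ge1$ is called \emph{tempered} if $\sup_{-1\le t\le0}\log L(\theta_t\omega)$ is bounded by a sublinear variable.

\begin{lem}\label{lem:abs}
There is an $\cF_0$-measurable random closed ball $\mathfrak B(\omega)\subset\cH$ which is forward invariant and absorbs bounded sets, both forward in time and in the pullback sense. Set
\[
\cA_T(\omega)=S(T,\theta_{-T}\omega)\mathfrak B(\theta_{-T}\omega).
\]
The ball can be chosen so that, for some random variable $R\ge2$ with $\EE R^{10}<\infty$,
\begin{equation}\label{gev}
|u|_{1/R(\omega)}\le R(\omega),\qquad u\in\cA_1(\theta_t\omega),\quad -2\le t\le0.
\end{equation}
\end{lem}

The sets $\cA_T$ decrease with $T$ and are relatively compact for $T\ge1$. Hence $\cA=\bigcap_T\overline{\cA_T}$ is compact and strictly invariant, is contained in each $\cA_T$, and pullback attracts bounded sets. It is the random attractor of \eqref{SNS}, and we also denote it by $\cA_\infty$. For $1\le T\le\infty$, the set $\cA_T$ contains a dense sequence of $\cF_0$-measurable points. For finite $T$ one takes the images of such a sequence in $\mathfrak B$, and for $T=\infty$ one uses the measurable selection theorem. All suprema, infima and covering numbers below can be computed on these sequences, and so are measurable.

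\subsection{Differences of solutions and covering numbers}
The next lemma is the log-convexity estimate for the Dirichlet quotient; compare \cite{BT73,Kuk07}.

\begin{lem}\label{lem:diff}
Let $u,v$ solve \eqref{SNS} with the same noise and satisfy $|u|_{1/R},|v|_{1/R}\le R$ on $[s,t]$, where $R\ge2$. Then $w=v-u$ satisfies
\begin{equation}\label{lip}
\|w(t)\|\le e^{CR^2(t-s)}\|w(s)\|.
\end{equation}
If moreover $\frac12R^{-2}\le t-s\le R^{-2}$ and $w(t)\neq0$, then
\begin{equation}\label{dir}
\|w(t)\|\le C\exp\Bigl(-\frac c{R^2}\,\frac{\|\nabla w(t)\|^2}{\|w(t)\|^2}\Bigr)\|w(s)\|.
\end{equation}
\end{lem}

Let $\cN(K,\epsilon)$ be the least number of sets of diameter at most $\epsilon$ that cover $K\subset\cH$. For $\kappa\ge0$ put $T_\kappa(\ell)=2+\ell/\kappa$, with $T_0(\ell)=\infty$. Let $d_\kappa$ be the infimum of those $d$ for which there is a sublinear $G$ with
\begin{equation}\label{cov}
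\cN\bigl(\cA_{T_\kappa(\ell)}(\omega),e^{-\ell}\bigr)\le e^{d\ell}\qquad\text{for all integers }\ell\ge G(\omega).
\end{equation}

\begin{lem}\label{lem:cov}
The number $d_\kappa$ is finite for every $\kappa\ge0$. Almost surely, $d_0$ equals the upper box-counting dimension of $\cA(\omega)$.
\end{lem}

\section{Existence, Attraction and Pullback Characterization of Exact PMs}\label{s:main}

Below, $T$ ranges over $\{1,2,\dots,\infty\}$. Given $\kappa\ge0$, we set $\varepsilon_T=e^{-\kappa T}$ for finite $T$, and $\varepsilon_\infty=0$. The case $\kappa=0$ concerns the attractor alone. A positive $\kappa$ takes transient solutions into account as well.

\begin{thm}\label{thm:main}
Consider \eqref{SNS} under the assumptions of Section~\ref{s:prelim}. Let $\kappa\ge0$, and suppose that $m=\dim\Hc$ and $\gamma$ satisfy
\begin{equation}\label{count}
\boxed{\,m>2d_\kappa+1,\qquad 0<\gamma<1-\frac{2d_\kappa+1}m.\,}
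\end{equation}
Then there is a tempered, $\cF_0$-measurable random variable $L$ such that, almost surely, for all $t\in\RR$ and all $T$,
\begin{equation}\label{holder}
\|u-v\|_{L^\infty}\le L(\theta_t\omega)\bigl(\|\Pc(u-v)\|+\varepsilon_T\bigr)^\gamma,\qquad u,v\in\cA_T(\theta_t\omega).
\end{equation}
In particular, if $m>2d_0+1$, then almost surely $\Pc$ is one-to-one on $\cA(\theta_t\omega)$ for all $t$.
\end{thm}

With this $L$, define for $\xi\in\Hc$
\begin{equation}\label{hdef}
\boxed{\,h_T(\xi,\omega)=\Ps\,\inf\Bigl\{u+L(\omega)\bigl(\|\xi-\Pc u\|^\gamma+\varepsilon_j^\gamma\bigr)\ :\ 1\le j\le T,\ u\in\cA_j(\omega)\Bigr\},\,}
\end{equation}
and put $h=h_\infty$. The infimum is taken pointwise on $\mathbb T^2$, and $j=\infty$ is allowed when $T=\infty$. This is McShane's extension formula \cite{McS34}, with a penalty on the solutions that were started recently.

\begin{thm}\label{thm:PM}
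Under the assumptions of Theorem~\ref{thm:main}, the function $h\colon\Hc\times\Omega\to\Hs$ has the following properties.
\begin{itemize}
\item[(i)] It is $\mathcal B(\Hc)\otimes\cF_0$-measurable, and $\|h(\xi,\omega)-h(\xi',\omega)\|\le L(\omega)\|\xi-\xi'\|^\gamma$.
\item[(ii)] It is exact: almost surely, for all $t\in\RR$,
\[
\Ps u=h(\Pc u,\theta_t\omega),\qquad u\in\cA(\theta_t\omega).
\]
More generally, $\|\Ps u-h(\Pc u,\theta_t\omega)\|\le L(\theta_t\omega)\varepsilon_T^\gamma$ for $u\in\cA_T(\theta_t\omega)$.
\item[(iii)] If $\kappa>0$, it is the pullback limit of $h_T$, and $\sup_\xi\|h_T(\xi,\omega)-h(\xi,\omega)\|\le L(\omega)e^{-\gamma\kappa T}$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:defect}
Let $\kappa'>0$ and $0<\gamma<1$. There is $m_0$ such that every choice of $m\ge m_0$ resolved modes admits a function $h$ as in Theorem~\ref{thm:PM} with the following property. Almost surely, for every $u_0\in\cH$, the solution $u(t)=S(t,\omega)u_0$ satisfies
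\begin{equation}\label{attr}
\|\Ps u(t)-h(\Pc u(t),\theta_t\omega)\|\le C(\omega,\|u_0\|)\,e^{-\kappa't},\qquad t\ge0.
\end{equation}
\end{cor}

\begin{rem}\ 
\begin{itemize}
\item[1)] The cost \eqref{cost} thus vanishes on the attractor and is $O(1/T)$ for every other solution. The parameterization defect of \cite{CLW13a} tends to zero whenever $\int_0^\infty\|\Ps u\|^2\dd t=\infty$. The normalization $h(0,\omega)=0$ imposed there is dropped, since $0$ is not a solution of \eqref{SNS}.
\item[2)] For a fixed set of dimension $d$ that is bounded in every Sobolev space, \cite{HK99} gives all exponents below $1-2d/m$ for almost every linear map into $\RR^m$. The additional $1$ in \eqref{count} pays for treating all times at once.
\item[3)] The dependence on the noise cannot be removed. For $f=0$, every finite-dimensional projection of $u(t)$, $t>0$, has a density \cite{MP06}. So $u(t)$ almost surely avoids any given deterministic graph over $\Hc$.
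\item[4)] The sample measures of \eqref{SNS} are carried by $\cA(\omega)$ \cite{CF94}. By (ii), their conditional laws given $\Pc u$ are Dirac masses. The averaging that defines the optimal non-Markovian model in \cite{CLM24} therefore loses no information.
\end{itemize}
\end{rem}

\noindent{\bf Ideas of the proof of Theorem~\ref{thm:main}.}
At resolution $e^{-\ell}$ there are about $e^{2d\ell}$ pairs of points and $e^\ell$ instants to examine. Suppose that a pair at distance $r\ge e^{-\gamma\ell}$ has projections closer than $e^{-\ell}$ with probability at most $e^{o(\ell)}(e^{-\ell}/r)^m$. Then \eqref{count} makes the total probability summable in $\ell$.

To obtain this bound we use the noise during a time $\tau$ which is a negative power of $\ell$. By spatial analyticity, the two solutions can then be replaced by Galerkin approximations whose dimension is polynomial in $\ell$. By \eqref{dir}, their difference lives mainly at wave numbers $O(\ell^{2/3})$. Brackets of length $O(\ell^{2/3})$ then move it in each resolved direction (Lemmas~\ref{lem:comm} and~\ref{lem:horm}). Such a bracket is a Taylor coefficient of one holomorphic function of the durations and increments of the noise. This gives a lower bound $e^{-o(\ell)}$ on the response to the noise, with probability $1/2$ (Lemma~\ref{lem:trial}). The experiment is so short that it can be repeated $\ell^8$ times before $\tau$, which makes the probability of failure negligible.

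\section{A Small-Ball Estimate for the Difference of Two Solutions}\label{s:sb}

\begin{prop}\label{prop:sb}
There are constants $A\ge14$ and $\ell_0$ with the following property. Let $\ell\ge\ell_0$ be an integer and $\tau=\ell^{9-2A}$. Let $u_0,v_0\in\cH$ be deterministic, with
\begin{equation}\label{hyp}
|u_0|_{1/\ell},\,|v_0|_{1/\ell}\le\ell,\qquad r:=\|v_0-u_0\|\ge e^{-\ell},\qquad\|\nabla(v_0-u_0)\|\le\ell^{2/3}r.
\end{equation}
Then the solutions $u,v$ of \eqref{SNS} with these initial data and the same noise satisfy
\begin{equation}\label{sb}
\boxed{\,\PP\bigl(\|\Pc(v(\tau)-u(\tau))\|\le\epsilon\bigr)\le e^{\ell^{3/4}}\Bigl(\frac\epsilon r\Bigr)^m,\qquad\epsilon\ge e^{-\ell}.\,}
\end{equation}
\end{prop}

Throughout this section \eqref{hyp} is assumed, and $\ell$ is taken larger than constants that do not depend on $u_0,v_0$.

\subsection{The truncated two-point system}
Let $\Pi$ be the projector onto the modes $|k|\le\ell^3$, and let $V=\Pi\cH\times\Pi\cH$, so that $\dim V\le C\ell^6$. We identify $\cU$ with $\cU\times\{0\}\subset V$, and denote by $P_\cU$ the orthogonal projector onto it. If $u^\Pi,v^\Pi$ are the Galerkin approximations of $u,v$, then $X_t=(u^\Pi,(v^\Pi-u^\Pi)/r)$ solves the first equation of the system
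\begin{equation}\label{sys}
\dd X_t=F(X_t)\,\dd t+\Sigma\,\dd W_t,\qquad\dot\Psi_t=-DF(X_t)^*\Psi_t,
\end{equation}
where
\[
F(u,w)=\bigl(\nu\Delta u+\Pi B(u,u)+\Pi f,\ \ \nu\Delta w+2\Pi B(u,w)+r\Pi B(w,w)\bigr).
\]
The second equation is the adjoint of the linearization. The initial point is $X^0=(\Pi u_0,\Pi w_0)$, with $w_0=(v_0-u_0)/r$. By \eqref{b}, the bilinear map $\Pi B$ has norm at most $C\ell^6$ on $\Pi\cH$. Since $\|u_0\|\le\ell$ and $r\le2\ell$,
\begin{equation}\label{Fb}
\|F\|+\|DF\|+\|D^2F\|\le\ell^9\quad\text{on the complex ball of radius $2$ about }X^0.
\end{equation}

We write $\ad_YZ=[Y,Z]=DZ\,Y-DY\,Z$, and denote by $E_j$ the constant complex vector field $(e_j,0)$. A \emph{word of length $n$} is a vector field
\[
\ad_{Y_1}\cdots\ad_{Y_n}E_l,\qquad l\in\cZ,\quad Y_i\in\{F\}\cup\{E_{l'}:l'\in\cZ\}.
\]
Finally, we set
\[
\mathbb S=\{(0,\phi):\phi\in\Hc,\ \|\phi\|=1\},\qquad N=\lceil\ell^{0.68}\rceil,\qquad M=\lceil\ell^{0.7}\rceil,\qquad\beta=\exp(-\ell^{0.72}).
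\]

\subsection{A quantitative bracket condition}
Let $\cL_j=2B(e_j,\cdot)$, so that $\cL_je_\mu=b(j,\mu)e_{j+\mu}$.

\begin{lem}\label{lem:comm}
There is $a_0>0$, depending only on $\Hc$, with the following property. Let $\phi\in\Hc$ and $w\in\cH$ be unit vectors with $\|\nabla w\|\le\lambda$, where $\lambda\ge2$. Then there are $j,k\in\ZZ^2_*$ with $|j|,|k|\le C\lambda$ and
\[
|\langle\phi,(\cL_k\cL_j-\cL_j\cL_k)w\rangle|\ge\lambda^{-a_0}.
\]
\end{lem}

\begin{proof}
{\bf Step 1. A rational function of $j$.}
Let $\mathcal S=-\mathcal S$ be the finite set of wave vectors that occur in $\Hc$. The modes $|\mu|\le2\lambda$ carry at least three quarters of $\|w\|^2$, so one of them satisfies $|\hat w_{\mu_0}|\ge c/\lambda$. Choose $n_0\in\mathcal S$ with $|\hat\phi_{-n_0}|\ge c$. Since $\phi$ is real, we may replace $n_0$ by $-n_0$, and so assume $n_0\ne\mu_0$. With $p=n_0-\mu_0$, the points $0,p,n_0$ are distinct.

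Let $\mathcal P=\{0,p\}\cup\mathcal S\cup(p-\mathcal S)$. For $j\in\ZZ^2\setminus\mathcal P$ and $k=p-j$, the quantity to be estimated is
\begin{multline*}
\mathcal R(j)=\sum_{n\in\mathcal S\setminus\{p\}}\hat\phi_{-n}\hat w_\mu\Bigl[(j\wedge\mu)(k\wedge n)\Bigl(\frac1{|\mu|^2}-\frac1{|j|^2}\Bigr)\Bigl(\frac1{|j+\mu|^2}-\frac1{|j-p|^2}\Bigr)\\
-(k\wedge\mu)(j\wedge n)\Bigl(\frac1{|\mu|^2}-\frac1{|j-p|^2}\Bigr)\Bigl(\frac1{|j-n|^2}-\frac1{|j|^2}\Bigr)\Bigr],
\end{multline*}
where $\mu=n-p$. Identify $\ZZ^2$ with the Gaussian integers, and regard $z=j_1+ij_2$ and $z'=j_1-ij_2$ as independent complex variables. For $x\in\ZZ^2$,
\[
|j-x|^2=(z-x)(z'-\bar x),\qquad j\wedge x=\frac{z'x-z\bar x}{2i}.
\]
Thus $\mathcal R$ is a rational function of $(z,z')$.

\smallskip
{\bf Step 2. A double residue.}
Integrate $\mathcal R$ over the torus $\mathcal T=\{|z-n_0|=|z'-\bar p|=\frac12\}$. After expansion, each term of $\mathcal R$ is a polynomial multiplied by at most two factors $|j-x|^{-2}$, with distinct $x\in\mathcal P$. It contributes only if one of these points is $n_0$ and the other is $p$. The pairs that occur are $\{0,-\mu\}$, $\{0,p\}$ and $\{p,n\}$. So the only contribution comes from
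\[
\hat\phi_{-n_0}\hat w_{\mu_0}\,\frac{(k\wedge\mu_0)(j\wedge n_0)}{(z-p)(z'-\bar p)(z-n_0)(z'-\bar n_0)}.
\]
At $(z,z')=(n_0,\bar p)$ we have $k\wedge\mu_0=|\mu_0|^2/(2i)$, $j\wedge n_0=-n_0\bar\mu_0/(2i)$ and $(z-p)(z'-\bar n_0)=-|\mu_0|^2$. Hence
\[
\frac1{(2\pi i)^2}\int_{\mathcal T}\mathcal R\,\dd z\,\dd z'=-\tfrac14\,n_0\bar\mu_0\,\hat\phi_{-n_0}\hat w_{\mu_0},
\]
and $\max_{\mathcal T}|\mathcal R|\ge c/\lambda$.

\smallskip
{\bf Step 3. Return to the lattice.}
Let $Q=\prod_{x\in\mathcal P}(z-x)(z'-\bar x)$. On $\mathcal T$ we have $|Q|\ge4^{-\#\mathcal P}$. The product $Q\mathcal R$ is a polynomial in $(j_1,j_2)$ of degree at most $2\#\mathcal P+2\le C$. Take a square block $\mathcal J$ of $(2\#\mathcal P+3)^2$ lattice points, disjoint from $\mathcal P$ and contained in $\{|j|\le C\lambda\}$. Lagrange interpolation on $\mathcal J$ gives
\[
c/\lambda\le\max_{\mathcal T}|Q\mathcal R|\le(C\lambda)^C\max_{\mathcal J}|\mathcal R|,
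\]
which proves the lemma.
\end{proof}

Put $a=a_0+19$ and $\delta=\ell^{-a}$. A pair $(X,\Psi)\in V\times V$ is called \emph{admissible} if $\|X-X^0\|\le\delta$ and $\operatorname{dist}(\Psi,\mathbb S)\le\delta$.

\begin{lem}\label{lem:horm}
For each admissible pair there is a word $\Gamma$ of length at most $N$ with $|\langle\Psi,\Gamma(X)\rangle|\ge e^{-M}$.
\end{lem}

\begin{proof}
{\bf Step 1. Short paths in (H).}
We claim that each $k\in\ZZ^2_*$ is reached in at most $C|k|$ steps. By (H), $\cZ$ contains two independent vectors $l',l''$. Write $k=xl'+yl''$ with real coefficients, and suppose that $|x|\ge|y|$ and that $|x|$ is large. Far from the origin, the step $k-l\to k$ is allowed as soon as $k\wedge l\neq0$. We move backward from $k$ as follows. If $y=0$, subtract $l''$. Then subtract $\operatorname{sgn}(x)l'$ and, if necessary, $\operatorname{sgn}(y)l''$. These steps are allowed, and they decrease $\max(|x|,|y|)$ by one. After at most $C|k|$ steps we reach a fixed finite subset of $\ZZ^2_*$, to which (H) applies. This proves the claim.

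\smallskip
{\bf Step 2. Brackets.}
Let $Z_j=[F,E_j]=-DF\,E_j$. This field is affine, with second component $-\Pi\cL_jw$, and
\[
[E_l,Z_j]=-b(j,l)E_{j+l}\qquad\text{if }|j|,|j+l|\le\ell^3.
\]
A nonzero $b(j,l)$ has modulus at least $|j|^{-2}|l|^{-2}$. By Step 1, for $|j|\le C\ell^{2/3}$ we can thus write $Z_j=c_j\Gamma_j$, where $\Gamma_j$ is a word of length at most $C\ell^{2/3}$ and $|c_j|\le\ell^{C\ell^{2/3}}$.

Let $(0,\phi)\in\mathbb S$ be within $\delta$ of $\Psi$. Take $j,k$ from Lemma~\ref{lem:comm}, applied to $\phi$ and $w_0$ with $\lambda=\ell^{2/3}$. Only wave vectors of size $O(\ell^{2/3})$ enter the following pairing, so $\Pi$ plays no role in it:
\[
\langle(0,\phi),[Z_j,Z_k](X^0)\rangle=\langle\phi,(\cL_k\cL_j-\cL_j\cL_k)w_0\rangle.
\]
By \eqref{Fb}, the field $[Z_j,Z_k]$ and its derivative are bounded by $2\ell^{18}$ near $X^0$. The choice of $\delta$ then gives $|\langle\Psi,[Z_j,Z_k](X)\rangle|\ge\frac12\ell^{-a_0}$. By the Jacobi identity, $[\Gamma_j,\Gamma_k]$ is a signed sum of at most $2^{C\ell^{2/3}}$ words of length at most $C\ell^{2/3}\le N$. One of them satisfies $|\langle\Psi,\Gamma(X)\rangle|\ge\ell^{-C\ell^{2/3}}\ge e^{-M}$.
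\end{proof}

\subsection{From long brackets to a lower bound in probability}
We use the following case of the Carbery--Wright inequality \cite[Thm.~8]{CW01}. There is an absolute constant $C$ such that, for every log-concave probability measure $\mu$ on a Euclidean space and every nonzero real polynomial $p$ of degree at most $n$,
\begin{equation}\label{CW}
\mu\{|p|\le\epsilon\|p\|_{L^2(\mu)}\}\le Cn\,\epsilon^{1/n},\qquad\epsilon>0.
\end{equation}

\begin{lem}\label{lem:trial}
Fix $A\ge14$ and put $\rho=\ell^{-A}$. Let $\zeta_1,\dots,\zeta_N$ be uniformly distributed on $[1,2]$, independent of each other and of $W$, and let $t_*=\rho^2\sum_i\zeta_i^2$. If \eqref{sys} starts from an admissible pair $(X,\Psi)$, then
\[
\PP\bigl(\|P_\cU\Psi_{t_*}\|\ge\beta\bigr)\ge\tfrac12.
\]
\end{lem}

\begin{proof}
{\bf Step 1. Durations and increments as complex variables.}
Split $[0,t_*]$ into consecutive intervals of lengths $(\rho\zeta_i)^2$, and rescale each of them to $[0,1]$. On the $i$th interval the increment of $W$ becomes
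\[
t\mapsto\rho\zeta_i\bigl(tg_i+\mathfrak b_i(t)\bigr).
\]
Here the $g_i$ are standard Gaussian vectors in $\RR^q$, the $\mathfrak b_i$ are Brownian bridges, and all the $\zeta_i,g_i,\mathfrak b_i$ are independent. With probability at least $7/8$, all the bridges are bounded by $\ell$. We fix bridges with this property.

For $s\in\mathbb C$ and $y\in\mathbb C^q$, let $\Phi_i^{s,y}(x)$ be the value at $t=1$ of the solution of
\[
x(t)=x+s^2\int_0^tF(x(t'))\,\dd t'+\Sigma\bigl(ty+s\,\mathfrak b_i(t)\bigr).
\]
Let $\Gamma=\ad_{Y_1}\cdots\ad_{Y_n}E_l$ be the word given by Lemma~\ref{lem:horm}. Define
\[
\Phi=\Phi_N^{s_N,y_N}\circ\dots\circ\Phi_1^{s_1,y_1},\qquad H(s,y)=\langle\Psi,(\Phi^*E_l)(X)\rangle,
\]
where $\Phi^*Z=(D\Phi)^{-1}Z\circ\Phi$. Suppose that all $N(q+1)$ scalar variables have modulus at most $\ell^{-6}$. By \eqref{Fb}, the trajectory of $X$ then moves by at most $CN\ell^{-3}\le1$, and $\|D\Phi(X)^{-1}\|\le\exp(N\ell^{-3})\le2$. So $H$ is holomorphic on this polydisc, with $|H|\le4$. When $s_i=\rho\zeta_i$ and $y_i=\rho\zeta_ig_i$, the map $\Phi$ is the flow of \eqref{sys} up to time $t_*$, and therefore
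\begin{equation}\label{Hreal}
H(s,y)=\langle\Psi_{t_*},E_l\rangle.
\end{equation}

{\bf Step 2. The word is a Taylor coefficient.}
Since $\mathfrak b_i(1)=0$, we have $\Phi_i^{z,0}(x)=x+z^2F(x)+O(z^3)$. The map $\Phi_i^{0,y}$ is the translation by $\Sigma y$. For a holomorphic vector field $Z$ and $l'\in\cZ$, it follows that
\[
(\Phi_i^{z,0})^*Z=Z+z^2[F,Z]+O(z^3),\qquad\bigl(\Phi_i^{0,\,z\Sigma^{-1}e_{l'}}\bigr)^*Z=Z+z[E_{l'},Z]+O(z^2).
\]
Substitute $(s_i,y_i)=(z_i,0)$ if $Y_i=F$, and $(s_i,y_i)=(0,z_i\Sigma^{-1}e_{l'})$ if $Y_i=E_{l'}$. For $i>n$ take $(s_i,y_i)=(0,0)$. Consider the monomial in which $z_i$ has exponent $2$ in the first case and $1$ in the second. Since $\Phi^*=\Phi_1^*\cdots\Phi_N^*$, its coefficient in $H$ is $\langle\Psi,\Gamma(X)\rangle$. This coefficient is also a linear combination of Taylor coefficients of $H(s,y)$ of degree at most $2N$, with weights of total modulus at most $C^N$. One of these Taylor coefficients thus has modulus at least $C^{-N}e^{-M}\ge2e^{-2M}$.

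Let $p$ be the Taylor polynomial of $H$ of total degree $M$, and note that $M\ge2N$. Put $\tilde p(\zeta,g)=p\bigl((\rho\zeta_i)_i,(\rho\zeta_ig_i)_i\bigr)$. This substitution sends distinct monomials to distinct monomials. So $\tilde p$ has degree at most $2M$, and its real or imaginary part, which we call $p_0$, has a coefficient of modulus at least $\rho^{2N}e^{-2M}$.

\smallskip
{\bf Step 3. Anti-concentration.}
The law of $(\zeta,g)$ is a log-concave product measure in fewer than $\ell$ variables. Expand $p_0$ in products of normalized Legendre and Hermite polynomials. There are at most $\ell^{2M}$ such products of degree at most $2M$, and their coefficients are bounded by $C^{2M}$. Therefore
\[
\|p_0\|_{L^2}\ge(C\ell)^{-2M}\rho^{2N}e^{-2M}.
\]
By \eqref{CW}, and because $N=o(M)$, with probability at least $3/4$ we have
\[
|\tilde p|\ge(CM)^{-2M}\|p_0\|_{L^2}\ge\ell^{-4M}.
\]
With probability at least $7/8$, $|g_i|\le\ell$ for all $i$. The arguments of $H$ in \eqref{Hreal} then have modulus at most $2\ell^{1-A}\le2\ell^{-7}\cdot\ell^{-6}$. Cauchy's estimate on the complex line through this point gives $|H-\tilde p|\le4\sum_{k>M}(2\ell^{-7})^k\le\frac12\ell^{-4M}$. Altogether, with probability at least $1/2$,
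\[
\|P_\cU\Psi_{t_*}\|\ge|\langle\Psi_{t_*},E_l\rangle|\ge\tfrac12\ell^{-4M}\ge\beta.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sb}}
Take $A=a+10$, so that $\tau=\ell^{-2a-11}$, and let
\[
\Omega_0=\Bigl\{\sup_{0\le t\le\tau}\|\Sigma W_t\|\le\delta/2\Bigr\}.
\]
Then $\PP(\Omega_0^c)\le Ce^{-c\delta^2/\tau}\le e^{-\ell^2}$. Let $X_t$ start from $X^0$. By \eqref{Fb}, on $\Omega_0$ we have $\|X_t-X^0\|\le\delta$ for $t\le\tau$. Moreover, the propagators of the adjoint equation between any two times in $[0,\tau]$ are within $\delta/4$ of the identity. We proceed in four steps.

\smallskip
{\bf Step 1. The truncation error.}
By \eqref{b}, $|e^{\nu t\Delta}B(u,v)|_\sigma\le Ct^{-1/2}|u|_\sigma|v|_\sigma$ for all $\sigma\ge0$. On $\Omega_0$ the stochastic convolution is bounded by $C$ in the norm $|\cdot|_{1/\ell}$. Since $\ell\sqrt\tau$ is small, the contraction argument for the mild formulation gives $|u|_{1/\ell},|u^\Pi|_{1/\ell}\le2\ell$ on $[0,\tau]$. Subtracting the two mild formulations yields
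\[
\sup_{t\le\tau}|u-u^\Pi|_0\le\sup_{t\le\tau}|u-\Pi u|_0+C\ell\sqrt\tau\,\sup_{t\le\tau}|u-u^\Pi|_0 .
\]
The first term on the right is at most $2\ell e^{-\ell^2}$. Hence $\|u(\tau)-u^\Pi(\tau)\|\le4\ell e^{-\ell^2}\le\epsilon/2$, and the same holds for $v$. Let $Y\in\Hc$ be the projection by $\Pc$ of the second component of $X_\tau$. On $\Omega_0$, the event in \eqref{sb} implies $\|Y\|\le2\epsilon/r$.

\smallskip
{\bf Step 2. Repetition of Lemma~\ref{lem:trial}.}
Let $\mathbb S'$ be the closed $\delta/2$-neighborhood of $\mathbb S$ in $V$, and fix a deterministic $\Psi_0\in\mathbb S'$. The process $(X_t,\Psi_t)$ is Markov, and on $\Omega_0$ it remains admissible up to time $\tau$. Perform the experiment of Lemma~\ref{lem:trial} $\ell^8$ times in succession, with independent copies of $t_*$. This takes a time at most $4N\rho^2\ell^8\le\tau$. Given the earlier experiments, the probability that the next one starts from an admissible pair and fails is at most $1/2$. Hence
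\[
\PP\Bigl(\Omega_0\cap\Bigl\{\max_{t\le\tau}\|P_\cU\Psi_t\|<\beta\Bigr\}\Bigr)\le2^{-\ell^8}.
\]
Apply this to each point of a $\beta/4$-net of $\mathbb S'$ with at most $(C/\beta)^{\dim V}\le e^{\ell^7}$ elements. We obtain an event $\Omega_1\subset\Omega_0$ with $\PP(\Omega_1^c)\le2e^{-\ell^2}$, on which
\begin{equation}\label{mall}
\max_{t\le\tau}\|P_\cU\Psi_t\|\ge\beta/2
\end{equation}
holds for all $\Psi_0\in\mathbb S'$ simultaneously. In particular, \eqref{mall} holds for every adjoint solution whose \emph{final} value $\Psi_\tau$ belongs to $\mathbb S$.

\smallskip
{\bf Step 3. A nondegenerate minor.}
Divide $[0,\tau]$ into $n=\lceil1/\beta\rceil$ intervals $I_i$ of length $\eta=\tau/n$. Let $\eta^{1/2}x_i$ be the increment of $W$ over $I_i$. Then $x=(x_i)$ is a standard Gaussian vector in $\RR^{qn}$, independent of the bridges of $W$ on the $I_i$. We fix these bridges and regard $Y$ as a function of $x$. If $\Psi_\tau=(0,\phi)\in\mathbb S$, the variation of constants formula gives
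\[
\nabla_{x_i}\langle\phi,Y\rangle=\eta^{-1/2}\int_{I_i}\Sigma^*P_\cU\Psi_t\,\dd t.
\]
On each $I_i$, $\Psi_t$ varies by at most $2\ell^9\eta\le\beta/4$. So on $\Omega_1$, by \eqref{mall},
\[
|\nabla_x\langle\phi,Y\rangle|\ge c\,\eta^{1/2}\beta\ge\beta^2\qquad\text{for every unit }\phi\in\Hc.
\]
Thus $\det(DY\,DY^*)\ge\beta^{4m}$. By the Cauchy--Binet formula there is a set $J$ of $m$ scalar coordinates with
\begin{equation}\label{minor}
|\det D_JY|\ge(qn)^{-m/2}\beta^{2m}\ge\beta^{3m}.
\end{equation}

{\bf Step 4. The volume estimate.}
Fix $J$ and freeze the other coordinates. The set $\mathcal C\subset\RR^m$ of those $x_J$ for which $\Omega_0$ occurs is convex, and is contained in $[-1/\beta,1/\beta]^m$. The function $Y$ is holomorphic and bounded by $2$ as long as the complexified noise satisfies $\sup\|\Sigma W\|\le1/2$. Changing one coordinate by a complex number of modulus at most one changes $W$ by at most $\eta^{1/2}$. By Cauchy's estimates, the first and second derivatives of $Y$ are therefore bounded by $C$ on $\mathcal C$.

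Cover $\mathcal C$ by at most $\beta^{-C}$ cubes of diameter $c\beta^{3m}$. Suppose that one of them contains a point of $\mathcal C$ at which \eqref{minor} holds. At that point $\|(D_JY)^{-1}\|\le C\beta^{-3m}$. If $c$ is small, it follows that $\|Y(x')-Y(x'')\|\ge c\beta^{3m}|x'-x''|$ on the intersection of the cube with $\mathcal C$. The part of this intersection where $\|Y\|\le2\epsilon/r$ then has volume at most $(C\beta^{-3m}\epsilon/r)^m$.

The Gaussian density is at most one. We sum over the cubes, integrate over the frozen variables, and sum over the at most $(qn)^m$ sets $J$. With Step 1, this bounds the probability in \eqref{sb} by
\[
\beta^{-C}(\epsilon/r)^m+2e^{-\ell^2}.
\]
Since $\beta^{-C}=\exp(C\ell^{0.72})$ and $\epsilon/r\ge e^{-\ell}/(2\ell)$, the proposition follows.\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:PM}}\label{s:proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
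Choose $d>d_\kappa$ and $\gamma'\in(\gamma,1)$ with $m(1-\gamma')>2d+1$, and let $G$ be as in \eqref{cov}. We proceed in three steps.

\smallskip
{\bf Step 1. The exceptional events.}
Let $\ell$ be a large integer, let $\tau$ be as in Proposition~\ref{prop:sb}, and let $\mathcal K=\cA_{T_\kappa(\ell)}(\theta_{-2}\omega)$. Run through a dense sequence of $\cF_{-2}$-measurable points of $\mathcal K$, keeping a point when its distance to those already kept exceeds $e^{-\ell}$. Let $x_i$, $1\le i\le e^{d\ell}$, be the first points kept, with repetitions if there are fewer. They are $\cF_{-2}$-measurable. If $\ell\ge G(\theta_{-2}\omega)$, every point of $\mathcal K$ is within $e^{-\ell}$ of some $x_i$. Denote by $x_i(t)$ the solution issued from $x_i$ at time $-2$.

Let $\mathcal E_\ell$ be the event that, for some $i,i'$ and some $t'\in[-1,0]\cap e^{-\ell}\ZZ$,
\begin{itemize}
\item the pair $x_i(t'-\tau),\,x_{i'}(t'-\tau)$ satisfies \eqref{hyp} with $r\ge e^{-\gamma'\ell-\sqrt\ell}$, and
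\item $\|\Pc(x_i(t')-x_{i'}(t'))\|\le e^{-\ell+\sqrt\ell}$.
\end{itemize}
The pair at time $t'-\tau$ is $\cF_{t'-\tau}$-measurable, hence independent of the subsequent noise. By Proposition~\ref{prop:sb},
\[
\PP(\mathcal E_\ell)\le2\exp\bigl((2d+1)\ell+\ell^{3/4}-m(1-\gamma')\ell+2m\sqrt\ell\bigr)\le e^{-c\ell}.
\]
So the last $\ell$ for which $\mathcal E_\ell$ occurs is an integrable random variable $\ell_*$, which we set equal to $0$ if there is none. For any constant $C$, the variable
\[
\ell_1(\omega)=C+\ell_*(\omega)+R(\omega)^{10}+G(\theta_{-2}\omega)
\]
is then sublinear. We take $C$ large.

\smallskip
{\bf Step 2. From the net to all pairs and all times.}
Let $\ell\ge\ell_1(\omega)$, $t\in[-1,0]$, $T\ge T_\kappa(\ell)+2$ and $u,v\in\cA_T(\theta_t\omega)$. We claim that
\begin{equation}\label{impl}
\|\Pc(u-v)\|\le e^{-\ell}\quad\Longrightarrow\quad\|u-v\|\le e^{-\gamma'\ell}.
\end{equation}
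Suppose that this fails. The points $u,v$ are the values at time $t$ of solutions issued from $\mathcal K$ at time $-2$. All such solutions obey \eqref{gev} on $[-2,0]$, with $R\le\ell^{1/10}$. By \eqref{lip}, the flow between any two times in $[-2,0]$ has Lipschitz constant at most $e^{\ell^{1/4}}$ on them. Hence there are $i,i'$ such that $w=x_i-x_{i'}$ satisfies
\[
\|w(t)-(u-v)\|\le2e^{-\ell+\ell^{1/4}}.
\]
Choose $t'\in[-1,0]\cap e^{-\ell}\ZZ$ with $t\le t'\le t+e^{-\ell}$. The noise cancels in $w$, so $\|\Pc\dot w\|\le CR^2$, and therefore $\|\Pc w(t')\|\le e^{-\ell+\sqrt\ell}$.

On the other hand, $\|w(t)\|\ge\frac12e^{-\gamma'\ell}$ and $t'-\tau\le t$. Thus
\[
r:=\|w(t'-\tau)\|\ge e^{-\gamma'\ell-\sqrt\ell}\ge e^{-\ell}.
\]
Applying \eqref{dir} on the interval of length $R^{-2}$ that ends at $t'-\tau$, we get
\[
\|\nabla w(t'-\tau)\|^2\le CR^2\log(CR/r)\,r^2\le C\ell^{6/5}r^2\le\ell^{4/3}r^2.
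\]
The remaining condition in \eqref{hyp} follows from \eqref{gev}. So $\mathcal E_\ell$ occurs, which contradicts $\ell>\ell_*$. This proves \eqref{impl}.

\smallskip
{\bf Step 3. The H\"older estimate.}
Let $t\in[-1,0]$, let $T$ be arbitrary, and let $u,v\in\cA_T(\theta_t\omega)$. Put $\eta=\|\Pc(u-v)\|+\varepsilon_T$. If $\eta\le e^{-\ell-4\kappa}$ for an integer $\ell\ge\ell_1$, then $T\ge T_\kappa(\ell)+2$ and \eqref{impl} applies. We use the largest such $\ell$, letting $\ell\to\infty$ if $\eta=0$. If there is none, we use $\|u-v\|\le2R$. In all cases
\[
\|u-v\|\le CRe^{\ell_1}\eta^{\gamma'}.
\]
By \eqref{gev}, $\|u-v\|_{H^s}\le CR^{s+1}$ for any fixed $s$. Choose $s$ with $s(1-\gamma/\gamma')>1$. Interpolation and the Sobolev embedding give
\[
\|u-v\|_{L^\infty}\le CR^{s+2}e^{\ell_1}\eta^\gamma.
\]
Define $L(\omega)$ as the least constant $L\ge1$ for which \eqref{holder} holds at $t=0$. It is $\cF_0$-measurable. We have just bounded $\sup_{-1\le t\le0}\log L(\theta_t\omega)$ by the sublinear variable $C+(s+2)\log R+\ell_1$. Applying this to $\theta_j\omega$ for all $j\in\ZZ$ completes the proof.
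\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:PM}}]
Let $g_T(\xi,\omega)\in L^\infty(\mathbb T^2)$ be the infimum in \eqref{hdef}. The $L^2$ and $L^\infty$ topologies agree on $\cA_1(\omega)$, so it can be taken over countably many $\cF_0$-measurable points. Each function under the infimum is $\gamma$-H\"older in $\xi$ with constant $L$, uniformly on $\mathbb T^2$. Since $\|\Ps g\|\le\|g\|_{L^\infty}$, (i) follows.

Let $v\in\cA_T(\omega)$. The choice $(j,u)=(T,v)$ shows that $g_\infty(\Pc v,\omega)\le v+L\varepsilon_T^\gamma$. For any $j$ and any $u\in\cA_j(\omega)$, both $u$ and $v$ lie in $\cA_{\min(j,T)}(\omega)$. So \eqref{holder} gives, pointwise,
\[
u+L\bigl(\|\Pc(u-v)\|^\gamma+\varepsilon_j^\gamma\bigr)\ge v-L\varepsilon_T^\gamma.
\]
Hence $\|g_\infty(\Pc v,\omega)-v\|_{L^\infty}\le L\varepsilon_T^\gamma$. The same argument applies in every fiber $\theta_t\omega$, which proves (ii).

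Finally, $\cA_j\subset\cA_T$ for $j>T$, so $0\le g_T-g_\infty\le L\varepsilon_T^\gamma$. This proves (iii).
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:defect}}]
Take $\kappa=2\kappa'/\gamma$ and $m_0>(2d_\kappa+1)/(1-\gamma)$. The solution enters $\mathfrak B$ by a time $t_0(\omega,\|u_0\|)$. For $t\ge t_0+1$ it therefore lies in $\cA_{\lfloor t-t_0\rfloor}(\theta_t\omega)$. Now \eqref{attr} follows from Theorem~\ref{thm:PM}(ii) and the temperedness of $L$. On $[0,t_0+1]$ the left-hand side is bounded, by (i), (ii) and \eqref{gev}.
\end{proof}

\section{Exact Non-Markovian Reduced Equations}\label{s:red}

By \eqref{b}, $\Pc B$ is a bounded bilinear map on $\cH\times\cH$. The reduced system based on $h$ is thus well defined:
\begin{equation}\label{red}
\boxed{\begin{gathered}
\dd\xi=\mathcal G(\xi,\theta_t\omega)\,\dd t+\Pc\Sigma\,\dd W_t,\\
\mathcal G(\xi,\omega)=\nu\Delta\xi+\Pc f+\Pc B\bigl(\xi+h(\xi,\omega),\xi+h(\xi,\omega)\bigr).
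\end{gathered}}
\end{equation}
Its state space is $\Hc\simeq\RR^m$, and its memory is carried by the past of the noise alone. A solution is a continuous path that satisfies \eqref{red} in integrated form.

Since $\mathcal G$ is only H\"older continuous, uniqueness needs an argument. It holds on the projected attractor, and this constraint can be enforced by a restoring term. Let $\pi(\xi,\omega)$ be the point of $\Pc\cA(\omega)$ nearest to $\xi$, the lexicographically first one if there are several. Put
\[
\widetilde{\mathcal G}(\xi,\omega)=\mathcal G(\xi,\omega)-\frac{\xi-\pi(\xi,\omega)}{\|\xi-\pi(\xi,\omega)\|^{1/2}}.
\]
The last term is defined to be zero on $\Pc\cA(\omega)$. It may be discontinuous away from that set.

\begin{thm}\label{thm:red}
Assume \eqref{count} with $\gamma>1/2$. Almost surely, the following holds for every $u_0\in\cA(\omega)$.
\begin{itemize}
\item[(i)] System \eqref{red} has exactly one solution with $\xi(0)=\Pc u_0$ and $\xi(t)\in\Pc\cA(\theta_t\omega)$ for $t\ge0$. It satisfies
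\[
\xi(t)+h(\xi(t),\theta_t\omega)=S(t,\omega)u_0.
\]
\item[(ii)] If $\mathcal G$ is replaced by $\widetilde{\mathcal G}$, this path is the only solution with $\xi(0)=\Pc u_0$, without any constraint.
\end{itemize}
Thus $\Pc$ conjugates the Navier--Stokes cocycle on its attractor to the cocycle generated by the reduced system on $\Pc\cA$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:PM}(ii), $\Pc S(t,\omega)u_0$ solves both systems. To prove uniqueness we fix $\omega$ and a bounded time interval, on which constants may now depend.

\smallskip
{\bf Step 1. Proof of (i).}
Let $\xi$ be a solution as in (i), and let $\bar u(t)=\xi(t)+h(\xi(t),\theta_t\omega)$. Then $\bar u(t)\in\cA(\theta_t\omega)$ and $\bar u(0)=u_0$. Fix $s$, and let $v$ be the solution of \eqref{SNS} with $v(s)=\bar u(s)$. Subtracting the equations for $\xi$ and $\Pc v$ and using \eqref{holder}, we get
\[
\|\xi(t)-\Pc v(t)\|\le C\int_s^t\|\bar u-v\|\,\dd t'\le C\int_s^t\|\xi-\Pc v\|^\gamma\,\dd t'.
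\]
Hence $\|\xi(t)-\Pc v(t)\|\le C(t-s)^{1/(1-\gamma)}$. By \eqref{holder} again,
\[
\|\bar u(t)-S(t-s,\theta_s\omega)\bar u(s)\|\le C(t-s)^{\gamma/(1-\gamma)}.
\]
Divide $[0,t]$ into $n$ equal parts, and propagate these $n$ errors to time $t$ by \eqref{lip}. This gives
\[
\|\bar u(t)-S(t,\omega)u_0\|\le Cn^{1-\gamma/(1-\gamma)},
\]
which tends to zero because $\gamma>1/2$.

\smallskip
{\bf Step 2. Proof of (ii).}
Let $\xi$ solve the modified system, and let $\eta(t)=\operatorname{dist}(\xi(t),\Pc\cA(\theta_t\omega))$. By strict invariance, $\eta(t)$ is the minimum of $\|\xi(t)-\Pc v(t)\|$ over the solutions $v$ issued from $\cA(\omega)$. The noise cancels in $\xi-\Pc v$, so these functions are uniformly Lipschitz, and so is $\eta$.

Let $t$ be a time at which $\eta(t)>0$, $\eta$ is differentiable, and the equation for $\xi-\Pc\Sigma W$ holds in differential form. Choose $v$ with $\Pc v(t)=\pi(\xi(t),\theta_t\omega)$. The function $\|\xi-\Pc v\|$ touches $\eta$ from above at $t$, so their derivatives agree there. Hence $\dot\eta(t)\le C\eta(t)^\gamma-\eta(t)^{1/2}$, which is negative for small $\eta(t)$. Since $\eta(0)=0$, it follows that $\eta\equiv0$, and (i) applies.
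\end{proof}

\begin{rem}
Stationary solutions of \eqref{SNS} lie on the attractor. So \eqref{red}, started from the projection of such a solution, reproduces its probability densities and time correlations exactly. For an arbitrary solution $u$ and $h$ as in Corollary~\ref{cor:defect}, the path $\Pc u$ satisfies \eqref{red} up to a drift error $O(e^{-\kappa't})$.
\end{rem}

\appendix

\section{Proofs of Lemmas~\ref{lem:abs}--\ref{lem:cov}}\label{app}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:abs}}]
{\bf Step 1. The absorbing ball.}
Following \cite{CF94}, let $z_t=\Sigma\int_{-\infty}^te^{-\alpha(t-s)}\dd W_s$, with $\alpha$ to be chosen. Then $y=u-z$ solves
\[
\dot y=\nu\Delta y+B(u,u)+f+(\nu\Delta+\alpha)z.
\]
Since $\langle B(u,u),y\rangle=-\langle\nabla^\perp\Delta^{-1}u\cdot\nabla z,y\rangle$ and $z$ has finitely many modes,
\[
\tfrac{\dd}{\dd t}\|y\|\le a_t\|y\|+g_t,\qquad a_t=-\nu+C_0\|z_t\|,\qquad g_t=C_\alpha(1+\|z_t\|^2),
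\]
where $C_0$ does not depend on $\alpha$.

Let $\chi$ be a component of $\Sigma^{-1}z$, driven by the component $W^i$. By It\^o's formula, the stochastic exponential of $\alpha\int\chi\,\dd W^i$ is
\[
\exp\Bigl(\tfrac\alpha2(\chi_t^2-\chi_0^2-t)+\tfrac{\alpha^2}2\int_0^t\chi^2\Bigr).
\]
It is a supermartingale, and $\EE e^{\alpha\chi_0^2/2}=\sqrt2$. With Jensen's inequality, this gives $\EE\exp(\lambda\int_0^t\chi^2)\le\sqrt2\,e^{\lambda t/\alpha}$ for $0\le\lambda\le\alpha^2/2$. As $C_0\|z\|\le\nu/4+C_0^2\|z\|^2/\nu$, we can fix $\alpha$ so large that $\exp(\int_s^0a)$ has norm at most $Ce^{\nu s/2}$ in $L^{180}(\Omega)$ for $s\le0$. In particular $\EE a_0<0$. By the Minkowski and H\"older inequalities,
\[
\varrho_t=2\int_{-\infty}^t\exp\Bigl(\int_s^ta\Bigr)g_s\,\dd s
\]
belongs to $L^{90}(\Omega)$. Let $\mathfrak B(\omega)$ be the closed ball with center $z_0$ and radius $\varrho_0$. It is forward invariant because $\dot\varrho=a\varrho+2g$. Absorption follows from the ergodic theorem, the sublinear growth of $z$, and the inequalities
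\[
\|y(0)\|\le e^{\int_{-t}^0a}\|y(-t)\|+\tfrac12\varrho_0,\qquad
\|y(t)\|-\varrho_t\le e^{\int_0^ta}\Bigl(\|y(0)\|-\int_0^te^{-\int_0^sa}g_s\,\dd s\Bigr).
\]

{\bf Step 2. Analyticity.}
We use the method of \cite{FT89}; the computation is justified on Galerkin approximations. Let $\bar R=2+e^{3\nu}\varrho_0+\sup_{[-3,0]}\|z_t\|$, which belongs to $L^{90}(\Omega)$. Since $\dot\varrho\ge-\nu\varrho$, a solution satisfies $\|y(t_0)\|\le\bar R$ at any time $t_0\in[-3,0]$ at which it lies in $\mathfrak B$. Put $\tilde y=e^{(t-t_0)|\nabla|}y$ and $\tilde u=e^{(t-t_0)|\nabla|}u$. By \eqref{b},
\[
\bigl|\langle e^{(t-t_0)|\nabla|}B(u,u),\tilde y\rangle\bigr|\le\Bigl(\sum_j\frac{|\hat{\tilde u}_j|}{|j|}\Bigr)\|\tilde u\|\,\|\nabla\tilde y\|\le C\|\tilde u\|^{3/2}\|\nabla\tilde u\|^{1/2}\|\nabla\tilde y\|.
\]
As $f$ is analytic, Young's inequality gives $\frac{\dd}{\dd t}\|\tilde y\|^2\le C(\bar R^2+\|\tilde y\|^2)^3$ for $t\le0$ and $0\le t-t_0\le c$. So $\|\tilde u\|\le C\bar R$ when $t-t_0=\sigma:=c\bar R^{-4}$. By the Cauchy--Schwarz inequality, $|u(t)|_{\sigma/2}\le C\sigma^{-2}\bar R\le C\bar R^9$. Thus \eqref{gev} holds with $R=C\bar R^9$, and $\EE R^{10}<\infty$.
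\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:diff}}]
We have $\dot w=\nu\Delta w+g$ with $g=B(u+v,w)$, and $\|g\|\le2R\|\nabla w\|$ by \eqref{b}. We may assume $w(t)\neq0$, so that $w$ does not vanish on $[s,t]$. Let $\Lambda=\|\nabla w\|^2/\|w\|^2$. Then
\[
\tfrac{\dd}{\dd t}\log\|w\|\le-\tfrac\nu2\Lambda+\tfrac{2R^2}\nu,\qquad
\tfrac12\dot\Lambda=\frac{-\nu\|(\Delta+\Lambda)w\|^2-\langle g,(\Delta+\Lambda)w\rangle}{\|w\|^2}\le\tfrac{R^2}\nu\Lambda.
\]
The first inequality gives \eqref{lip}. If $t-s\le R^{-2}$, the second gives $\Lambda\ge e^{-2/\nu}\Lambda(t)$ on $[s,t]$. Inserting this in the first proves \eqref{dir}.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:cov}}]
We use a standard criterion: a finite variable $G\ge0$ is sublinear if $(G\circ\theta_1-G)^+$ is integrable. Indeed, Birkhoff's theorem shows that $G(\theta_j\omega)/j$ has almost sure limits as $j\to\pm\infty$, and these vanish because the ratio tends to zero in probability.

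Let $\kappa>0$. Split $[-1,0]$ into $\lceil R^2\rceil$ equal intervals $[s,t]$. On each of them, \eqref{dir} implies $\|\nabla w(t)\|\le CR\|w(s)\|$. For $\lambda\ge1$ the set $\{\|\nabla w\|\le\lambda\}$ is covered by $\exp(C\lambda^3)$ sets of diameter one, as one sees by projecting onto the modes $|k|\le4\lambda$. Consequently, for $K\subset\cA_1(\theta_{-1}\omega)$ and $\epsilon>0$,
\[
\log\cN\bigl(S(1,\theta_{-1}\omega)K,e^{-\kappa}\epsilon\bigr)\le\log\cN(K,\epsilon)+C_\kappa R(\omega)^5.
\]
Also $\log\cN(\cA_1(\omega),1)\le C_\kappa R(\omega)^5$. By induction,
\[
\log\cN\bigl(\cA_{j+1}(\omega),e^{-\kappa j}\bigr)\le C_\kappa\sum_{i=0}^jR(\theta_{-i}\omega)^5\le d'\kappa j+G'(\omega),\qquad j\ge0.
\]
Here $d'>C_\kappa\EE R^5/\kappa$, and $G'$ is the least variable for which the last inequality holds for all $j$. It is finite by the ergodic theorem. It satisfies $G'\circ\theta_1\le G'+C_\kappa(R\circ\theta_1)^5$, so it is sublinear. Taking $j=\lceil\ell/\kappa\rceil$ gives \eqref{cov} with $d=d'+1$.

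In particular, $\cA(\omega)$ has finite upper box-counting dimension. By \eqref{lip} this dimension does not increase under $\theta_1$, so by ergodicity it is almost surely constant. It is clearly at most $d_0$. For any $d'$ larger than this dimension, the variable
\[
G'(\omega)=\sup_{s\ge0}\bigl(\log\cN(\cA(\omega),e^{-s})-d's\bigr)
\]
is finite. By \eqref{lip} and invariance, $G'\circ\theta_1\le G'+Cd'(R\circ\theta_1)^2$. So $G'$ is sublinear, and \eqref{cov} holds with $\kappa=0$ for every $d>d'$.
\end{proof}

\end{document}
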